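\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newcommand{\re}{{\mathbb R}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cP}{{\cal P}}
\newcommand{\eop}{{\hfill $\Box$}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\newtheorem{defi}{Definition}

\title{Mode locking for linear dynamical systems on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is conjectured that the joint spectral radius of almost every linear switching system is attained
on a periodic switching law. We prove the counterpart of this conjecture for the frequencies of
the modes, in all dimensions, for real and complex matrices, and on every graph. Take an arbitrary
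system and multiply its operators by positive weights. For all weights outside a closed set of Hausdorff
codimension at least one, every fastest switching law uses the operators in the same rational proportions,
and the joint spectral radius is attained on concatenations of finitely many cycles that have exactly these
proportions. In particular, every pair of matrices generates a complete staircase, with an exceptional set of
dimension zero. In the space of all systems the proportions are rational almost everywhere and locally
constant on an open dense set. For systems with a spectral gap, which include systems of positive matrices,
this open set has full measure. The periodicity conjecture itself is not settled here.

\smallskip
\begin{flushright}
\noindent \textbf{AMS 2020} {\em subject classification 15A60, 37H15, 37B10, 93C30}
\end{flushright}
\end{abstract}

\section{Introduction}\label{s-intro}

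A finite family $\cA=\{A_1,\ldots,A_m\}$ of $d\times d$ matrices defines the linear switching system
$$
x(k)\ =\ A(k)\,x(k-1)\,,\qquad A(k)\in\cA\,,\quad k\ge 1\,.
$$
The fastest growth of its trajectories is measured by the {\em joint spectral radius} (JSR)
$$
\rho(\cA)\ =\ \lim_{k\to\infty}\ \max_{A(i)\in\cA}\ \bigl\|A(k)\cdots A(1)\bigr\|^{1/k}.
$$
A product $\Pi$ of length $k$ with $\rho(\Pi)^{1/k}=\rho(\cA)$ is a {\em spectrum maximizing product}
(s.m.p.). The Invariant polytope algorithm of Guglielmi and Protasov~\cite{GP} computes the JSR by choosing
the best short product and verifying that it is an s.m.p. Cicone, Guglielmi, and Protasov~\cite{CGP}
extended this method to systems whose switching laws are paths on a graph, and found it successful on
most of the systems they tested.

This success has no general explanation. The finiteness conjecture of Lagarias and Wang~\cite{LW},
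according to which an s.m.p.\ always exists, was disproved by Bousch and Mairesse~\cite{BM}; see
also~\cite{BTV,HMST}. Maesumi~\cite{Ma} conjectured that an s.m.p.\ exists for almost every family, and
Bochi and Laskawiec~\cite{BL} suggested that the exceptions are also nowhere dense. The typical
periodicity theorems of ergodic optimization~\cite{C,HKL} do not answer these questions, since they use
infinite-dimensional spaces of perturbations.

The classical counterexamples belong to families $\{A,tB\}$ of $2\times2$ matrices. They arise at
the values of $t$ for which the fastest switching law uses $B$ with an irrational frequency. Morris and
Sidorov~\cite{MS} showed that these values form a set of Hausdorff dimension zero and that the frequency
is a devil's staircase function of $t$. Their theorem concerns nonnegative $2\times2$ pairs whose fastest laws
are known to be Sturmian. Jenkinson and Pollicott~\cite{JP} found an open set of pairs with a Sturmian staircase.
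Similar locking at rational values was discovered earlier for the doubling map~\cite{HO,Bo}.
Optimal frequencies of general families were studied by Morris~\cite{M3}.
\smallskip

The aim of this paper is to show that mode locking is a property of all linear switching systems. It
requires no assumptions on the dimension, on the number of matrices, on their signs or invertibility,
or on the form of the fastest laws. We proceed as follows.
\smallskip

1. We call a system {\em locked} if its JSR reacts to small scalar weights of the operators as a monomial
with rational exponents (Section~\ref{s-constr}). In a locked system these exponents are the frequencies of
every fastest law and of every best product of length at most $n$, for large $n$. Moreover, the JSR is attained on
concatenations of finitely many cycles with exactly these frequencies (Section~\ref{s-locked}).
\smallskip

2. We prove that {\em every} system with nonzero JSR becomes locked after multiplication of its operators by weights,
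unless the weights belong to a closed set of Hausdorff codimension at least one (Theorem~\ref{th10}).
This extends the dimension theorem of~\cite{MS} to arbitrary pairs of matrices
(Section~\ref{s-corol}). The main tool is Morris's estimate~\cite{M1} for the Berger--Wang formula.
\smallskip

3. We pass to the space of all systems on a given graph. Almost every system is locked, and the
frequencies are locally constant on an open dense set (Theorem~\ref{th20}). For unconstrained systems
we also bound the dimension of the set with irrational frequencies (Theorem~\ref{th30}).
\smallskip

4. For systems with a spectral gap we prove that locking withstands arbitrary small perturbations of the
operators (Theorem~\ref{th40}). Hence, among such systems, the frequencies are rational and locally constant
on an open set of full measure.
\smallskip

These results determine the proportions of the factors in the optimal products but not their order,
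so they do not prove Maesumi's conjecture. Section~\ref{s-ex} shows that perturbation by
weights cannot give more in general.
\smallskip

Throughout the paper $(s,\omega)$ is the scalar product in $\re^m$, $|s|=\max_j|s_j|$, and
$b_1,\ldots,b_m$ is the standard basis. The Hausdorff dimension is denoted by $\dim_H$. The letter $C$ stands
for positive constants, which may change from line to line.

\section{The general construction}\label{s-constr}

Following~\cite{CGP}, a {\em system} $\xi=(G,\cL,\cA)$ consists of a finite directed multigraph $G$,
finite-dimensional spaces $L_i$ at its vertices (all real or all complex), and an operator
$A_e:L_i\to L_j$ for each edge $e$ from $i$ to $j$. For a path $\alpha=e_1\ldots e_k$ we write
$|\alpha|=k$ and $\Pi_\alpha=A_{e_k}\cdots A_{e_1}$. The set of closed paths is $\cC(G)$. The joint spectral
radius is
$$
\rho(\xi)\ =\ \lim_{k\to\infty}\ \max_{|\alpha|=k}\|\Pi_\alpha\|^{1/k}.
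$$
We always assume that $\rho(\xi)>0$. An infinite path with prefixes $\alpha_k$ is {\em extremal} if
$\|\Pi_{\alpha_k}\|^{1/k}\to\rho(\xi)$.

Extend each $A_e$ by zero to the space $\bigoplus_iL_i$, and let $d$ be the dimension of that space.
A product of the extended operators vanishes unless its edges form a path, and it is nilpotent unless
this path is closed. So $\rho(\xi)$ is the usual JSR of the finite family $\cA=\{A_e\}$, and we may
use the following known facts.
\smallskip

(a) The JSR depends continuously on the operators~\cite{J}. It is the supremum of
$\rho(\Pi_\alpha)^{1/|\alpha|}$ over $\alpha\in\cC(G)$ (the Berger--Wang formula~\cite{BW}).
\smallskip

(b) In a suitable basis a family is block upper-triangular with irreducible diagonal blocks, and
its JSR is the largest JSR of those blocks. An irreducible family $\cB=\{B_e\}$ has a {\em Barabanov norm},
for which $\max_e\|B_ex\|=\rho(\cB)\|x\|$ for all $x$. For an arbitrary system,
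$\|\Pi_\alpha\|\le C|\alpha|^d\rho(\xi)^{|\alpha|}$. See~\cite{B,J,CGP}.
\smallskip

(c) (Morris~\cite[Theorem~1.2]{M1}) For every system and every $p>0$,
\begin{equation}\label{morris}
\rho(\xi)\ -\max_{\alpha\in\cC(G),\ |\alpha|\le n}\rho(\Pi_\alpha)^{1/|\alpha|}\ =\ O(n^{-p})\,,
\qquad n\to\infty\,.
\end{equation}
The constant depends on the system and on $p$. The proof in~\cite{M1} uses a theorem of Bressaud and Quas~\cite{BQ}.
\smallskip

A closed path at which the maximum in~(\ref{morris}) is attained will be called an {\em $n$-candidate}.
This is the path from which the algorithm of~\cite{CGP} starts.

Now let each edge $e$ have a {\em colour} $j(e)\in\{1,\ldots,m\}$. Denote by $N(\alpha)\in\z^m$ the vector
whose $j$th entry counts the edges of colour $j$ in $\alpha$. The {\em frequency vector} of $\alpha$ is
$\omega(\alpha)=N(\alpha)/|\alpha|$. For $s\in\re^m$, let $\xi_s$ be the system with the operators
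$\exp(s_{j(e)})A_e$, and put $f(s)=\log\rho(\xi_s)$. By~(a),
\begin{equation}\label{f}
f(s)\ =\ \sup_{\alpha\in\cC(G)}\bigl[\lambda(\alpha)+(\omega(\alpha),s)\bigr]\,,\qquad
\mbox{where}\quad \lambda(\alpha)=\frac{\log\rho(\Pi_\alpha)}{|\alpha|}\,.
\end{equation}
Thus $f$ is a finite convex function, and adding a number to all $s_j$ adds the same number to $f$.

\begin{defi}\label{d10}
A system is locked with frequency $\omega$ if $\omega\in\re^m$ is a rational vector and
$f(s)=f(0)+(\omega,s)$ for all sufficiently small $s$.
\end{defi}

For a locked system we denote by $q$ the least common denominator of the entries of $\omega$, and call
$D(\alpha)=N(\alpha)-|\alpha|\,\omega\in q^{-1}\z^m$ the {\em discrepancy} of the path $\alpha$.

\section{Special cases}\label{s-cases}

\subsection{Unconstrained systems}

Let $G$ consist of one vertex and $m$ loops of different colours. Then $\xi_s$ is the family
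$\{\exp(s_j)A_j\}_{j=1}^m$, and $\omega(\alpha)$ lists the proportions in which the matrices enter a product.

\subsection{Constrained systems}

For Markovian systems and systems defined by regular languages, each edge carries one of the matrices
$A_1,\ldots,A_m$, and we colour it by the index of that matrix. If the operators on the edges are
unrelated, we may give every edge its own colour. Then $\omega(\alpha)$ records how often each edge is used.

\subsection{Frequencies of longer patterns}

Replace $G$ by the graph whose edges are the paths of length $l$ in $G$, each leading from its prefix of
length $l-1$ to its suffix of length $l-1$ and carrying the operator of its last edge. The JSR does not change.
If these edges have different colours, our results apply to the frequencies of all patterns of length $l$,
with one weight for each pattern.

\section{Locked systems}\label{s-locked}

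We first explain what Definition~\ref{d10} says about trajectories.

\begin{prop}\label{p10}
Let $\xi$ be locked with frequency $\omega$. Then

1) there is $r>0$ such that, for all nonempty paths $\alpha$,
\begin{equation}\label{penalty}
\|\Pi_\alpha\|\ \le\ C\,|\alpha|^d\,\rho(\xi)^{|\alpha|}\exp\bigl(-r|D(\alpha)|\bigr)\,;
\end{equation}
in particular, $\omega(\alpha_k)\to\omega$ along every extremal path;

2) for all large $n$, every $n$-candidate has frequency vector exactly $\omega$;

3) there are finitely many closed paths starting at one vertex, each with frequency vector exactly
$\omega$, such that some infinite concatenation of them is extremal.
\end{prop}

The existence of an s.m.p.\ means that in 3) one closed path suffices.
\smallskip

\noindent{\tt Proof.} Normalize so that $\rho(\xi)=1$. For small $r>0$ and for each $j$, the two systems
$$
\exp(\mp r\omega_j)\,\xi_{\pm rb_j}
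$$
have JSR one. Their products along $\alpha$ are $\exp(\pm rD_j(\alpha))\Pi_\alpha$. Applying the growth
bound in~(b) to these $2m$ systems gives~(\ref{penalty}). Along an extremal path it forces
$D(\alpha_k)=o(k)$.

If $\alpha$ is closed, then~(\ref{penalty}) for the powers of $\alpha$ gives
$\lambda(\alpha)\le-r|D(\alpha)|/|\alpha|$. So $\lambda(\alpha)\le-r/(qn)$ whenever $|\alpha|\le n$ and
$\omega(\alpha)\ne\omega$. By~(\ref{morris}) with $p=2$, such a path is not an $n$-candidate for large $n$.
This proves 2).

To prove 3), take an irreducible diagonal block $\cB$ with $\rho(\cB)=1$, equip it with a Barabanov norm,
and denote its products by $B_\alpha$. The corresponding blocks of the $2m$ weighted systems are irreducible
and have JSR at most one, so their products are bounded. Hence
\begin{equation}\label{block}
\|B_\alpha\|\ \le\ C\exp\bigl(-r|D(\alpha)|\bigr)\,.
\end{equation}
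The Barabanov norm provides a unit vector $x$ and an infinite path $e_1e_2\ldots$ with
$\|B_{\alpha_k}x\|=1$ for all $k$. Every finite subpath $\beta$ of it satisfies $\|B_\beta\|=1$.
By~(\ref{block}), the vectors $D(\alpha_k)\in q^{-1}\z^m$ take finitely many values.

Thus the pairs $(e_{k+1},D(\alpha_k))$ form a sequence over a finite alphabet. Its orbit closure
under the shift contains a uniformly recurrent sequence, that is, one in which every subword recurs with bounded
gaps. Cut that sequence at all occurrences of its first symbol. The pieces are closed paths of bounded length
and zero discrepancy, starting at one vertex. Every prefix $\beta$ of their concatenation satisfies
$\|B_\beta\|=1$, so the concatenation is extremal.
\eop

\section{The locking theorem}\label{s-main}

The number of closed paths of length at most $n$ may grow exponentially, but the number of their frequency
vectors grows only polynomially. In view of~(\ref{morris}), the frequency vector of the $n$-candidate can
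therefore change at step $n$ only for a very thin set of weights.

\begin{theorem}\label{th10}
For every system $\xi$ and every colouring, the set $Z$ of all $s\in\re^m$ for which $\xi_s$ is not locked
is closed, and $\dim_HZ\le m-1$.
\end{theorem}
{\tt Proof.} The complement of $Z$ is open by Definition~\ref{d10}. Let $Q_n$ be the set of frequency vectors
of closed paths $\alpha$ with $|\alpha|\le n$ and $\rho(\Pi_\alpha)>0$. Then
\begin{equation}\label{count}
\#\,Q_n\le(n+1)^m\,,\qquad |\omega-\omega'|\ge n^{-2}\quad\mbox{for distinct }\omega,\omega'\in Q_n\,.
\end{equation}
For $\omega\in\bigcup_nQ_n$ consider the affine function
$$
\ell_\omega(s)\ =\ \sup\bigl\{\lambda(\alpha)\ \big|\ \alpha\in\cC(G),\ \omega(\alpha)=\omega\bigr\}\ +\ (\omega,s)\,.
$$
By~(\ref{f}), $\ell_\omega\le f$, so the set $K_\omega=\{s\mid\ell_\omega(s)=f(s)\}$ is closed and convex. At
its interior points $\xi_s$ is locked with frequency $\omega$. The boundaries of these countably many convex
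sets have dimension at most $m-1$. It remains to estimate the set $Z_0$ of points that belong to
none of the $K_\omega$.

Let $s\in Z_0$. For each large $n$ choose an $n$-candidate of $\xi_s$, and let $\omega^{(n)}\in Q_n$ be its
frequency vector. Estimate~(\ref{morris}) for $\xi_s$ gives
\begin{equation}\label{near}
0\ \le\ f(s)-\ell_{\omega^{(n)}}(s)\ =\ O(n^{-p-3})\qquad\mbox{for every }p>0\,.
\end{equation}
If $\omega^{(n)}$ were eventually equal to some $\omega$, we would have $s\in K_\omega$. Hence
$\omega^{(n-1)}\ne\omega^{(n)}$ for infinitely many $n$. For those $n$ the affine function
$\ell_{\omega^{(n)}}-\ell_{\omega^{(n-1)}}$ is $O(n^{-p-3})$ at the point $s$ by~(\ref{near}), while its gradient has
length at least $n^{-2}$ by~(\ref{count}). So, if $n$ is large, $s$ is within distance $n^{-p}$ of the
hyperplane on which this function vanishes.

Let $U_{n,p}$ be the $n^{-p}$-neighbourhood of the union of the hyperplanes $\{\ell_\omega=\ell_{\omega'}\}$
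over distinct $\omega,\omega'\in Q_n$. These sets do not depend on $s$. We have shown that, for each $p$, every point of
$Z_0$ belongs to $U_{n,p}$ for infinitely many $n$. The part of $U_{n,p}$ in a fixed ball is covered by
$Cn^{2m}n^{p(m-1)}$ balls of radius $n^{-p}$. Given $\varepsilon>0$, choose $p$ with $p\varepsilon>2m+1$. Then
$$
\sum_n\ n^{2m}\,n^{p(m-1)}\,\bigl(n^{-p}\bigr)^{m-1+\varepsilon}\ =\ \sum_n n^{2m-p\varepsilon}\ <\ \infty\,.
$$
Therefore $Z_0$ has zero Hausdorff measure in dimension $m-1+\varepsilon$.
\eop

\begin{remark}\label{r10}
{\em Estimate~(\ref{morris}) is not known to be uniform in the system, and the proof does not need this.
The constant in~(\ref{near}) affects only the number $n$ from which the argument starts.}
\end{remark}

\section{Two corollaries}\label{s-corol}

\subsection{The staircase of an arbitrary pair}

\begin{cor}\label{c10}
Let $A,B$ be real or complex square matrices of the same size with $\rho(\{A,B\})>0$. There is a closed
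subset of $(0,\infty)$ of Hausdorff dimension zero such that, on each complementary interval,
$$
\rho\bigl(\{A,tB\}\bigr)\ =\ c\,t^{\gamma}
$$
with a constant $c$ and a rational $\gamma$. For $t$ in that interval, every extremal switching law uses
the second matrix with frequency $\gamma$.
\end{cor}
{\tt Proof.} Here $m=2$ and $Z$ is invariant under translations along $(1,1)$. It is therefore a linear image of
$Z'\times\re$, where $Z'=\{u\mid(0,u)\in Z\}$, and Theorem~\ref{th10} gives $\dim_HZ'=0$. Put $t=\exp u$ and
apply Proposition~\ref{p10}.
\eop

By convexity, $\gamma$ is nondecreasing in $t$. Unlike the staircase in~\cite{MS}, it may jump, and it need not take all rational values.

\subsection{Maximizing measures}

A shift-invariant probability measure $\mu$ on infinite paths is {\em maximizing} if its Lyapunov exponent
$\inf_k\frac1k\int\log\|\Pi_{\alpha_k}\|\,d\mu$ equals $\log\rho(\xi)$.

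\begin{cor}\label{c20}
If $\xi$ is locked, then for every ergodic maximizing measure the shift has the eigenvalue $\exp(2\pi i/q)$.
Hence either this measure uses a single colour, or it has a nontrivial periodic factor.
\end{cor}

In particular, a locked unconstrained system has no irrational Sturmian maximizing measure, and no
weakly mixing one other than a fixed point.
\smallskip

\noindent{\tt Proof.} Let $\rho(\xi)=1$. Some irreducible diagonal block $\cB$ has Lyapunov exponent
zero. Indeed, otherwise Kingman's theorem gives $k$ such that the logarithm of the norm of the
block-diagonal part of $\Pi_{\alpha_k}$ has negative mean. A change of basis makes the other blocks so
small that the same holds for $\Pi_{\alpha_k}$, which is impossible.

In a Barabanov norm of $\cB$ the function $\log\|B_{\alpha_k}\|$ is nonpositive and has nonnegative mean. So it
vanishes almost everywhere, and~(\ref{block}) shows that $u_j=\limsup_kD_j(\alpha_k)$ is a bounded measurable
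function. If $\sigma$ denotes the shift, then $u_j\circ\sigma-u_j\in\omega_j+\z$. Thus $\exp(2\pi iu_j)$ is an eigenfunction with the
eigenvalue $\exp(2\pi i\omega_j)$. These eigenvalues generate the group of $q$th roots of unity.
If $q=1$, then $\omega$ is a basis vector, and only one colour occurs.
\eop

\section{Generic systems}\label{s-generic}

Fix the graph, the spaces, and the colouring, and let all edges of colour $j$ carry the same matrix $A_j$.
The systems of this form constitute a vector space $\cP$ of tuples $(A_1,\ldots,A_m)$. This covers
unconstrained systems, constrained systems, and systems with independent operators on all edges. We assume
that $\rho$ is not identically zero on $\cP$. Then the trace of some closed product is a nonzero polynomial,
so the set $\cP_0=\{\rho>0\}$ is open, dense, and of full measure.

A system is {\em stably locked} in $\cP$ if all systems in some neighbourhood of it are locked with the same frequency.

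\begin{theorem}\label{th20}
Lebesgue almost every system in $\cP$ is locked. The stably locked systems form an open dense subset of $\cP$.
\end{theorem}
{\tt Proof.} For rational $\omega$ and an integer $k\ge1$, let $F_{\omega,k}$ be the set of systems in $\cP_0$ with
$f(s)=f(0)+(\omega,s)$ for $|s|\le1/k$. By continuity of the JSR it is closed in $\cP_0$. The union $F$ of these
countably many sets is the set of locked systems.

Discard the tuples containing a zero matrix and write $A_j=\exp(s_j)S_j$, where $S_j$ has Frobenius norm one. In the
coordinates $(S,s)$, the set $\cP_0$ is a union of fibres $\{S\}\times\re^m$. By Theorem~\ref{th10}, the Borel set
$\cP_0\setminus F$ meets each fibre in a closed null set, which is in particular nowhere dense. By
Fubini's theorem $\cP_0\setminus F$ is null, and by the Kuratowski--Ulam theorem it is meagre. So Baire's theorem
shows that every nonempty open set contains a ball lying in one of the $F_{\omega,k}$. The
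interior points of that ball are stably locked.
\eop

For a classical counterexample to the finiteness conjecture, $f$ is differentiable at zero and has an
irrational gradient. The set of all such tuples is no larger in dimension than a hypersurface.

\begin{theorem}\label{th30}
Let $\cP$ be the space of $m$-tuples of real or complex $d\times d$ matrices, $m\ge2$, with unconstrained switching,
and let $\nu$ be its real dimension. The tuples in $\cP_0$ for which $f$ has no rational subgradient at zero form a set of
Hausdorff dimension at most $\nu-1$.
\end{theorem}
{\tt Proof.} The tuples that contain a zero matrix or are reducible over the complex field lie in a proper
algebraic subset. Near any other tuple the JSR is Lipschitz, by a theorem of Wirth~\cite{W}. So it suffices
to work in a compact coordinate neighbourhood $V\times I$ of pairs $(S,s)$, where $V$ has dimension $\nu-m$,
$I$ is a cube in $\re^m$, and the logarithm $f(S,s)$ of the JSR is Lipschitz. For each frequency vector $\omega$ put
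$$
a_\omega(S)\ =\ \min_{s\in I}\ \bigl[f(S,s)-(\omega,s)\bigr]\,.
$$
These functions have a common Lipschitz constant. Let $\lambda_S(\alpha)$ be the value of $\lambda(\alpha)$ for the tuple $S$.
If $\omega(\alpha)=\omega$, then~(\ref{f}) gives
$$
\lambda_S(\alpha)+(\omega,s)\ \le\ a_\omega(S)+(\omega,s)\ \le\ f(S,s)\,,\qquad s\in I\,.
$$

If the frequency vectors of a sequence of $n$-candidates at $(S,s)$ stabilize, their final value is a
rational subgradient. Otherwise, by~(\ref{morris}), for each $p$ there are infinitely many $n$ such that
\begin{equation}\label{slab}
\bigl|a_\omega(S)-a_{\omega'}(S)+(\omega-\omega',s)\bigr|\ \le\ n^{-p}
\end{equation}
for some distinct frequency vectors $\omega,\omega'$ of paths of length at most $n$.

Put $\delta=n^{-p}$ and split $V$ into $C\delta^{m-\nu}$ pieces of diameter $\delta$. For a fixed pair $\omega,\omega'$
and for $S$ in one piece, (\ref{slab}) confines $s$ to a slab of width $Cn^2\delta$. So all solutions
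of~(\ref{slab}), for all pairs, are covered by $Cn^{2m+2}\delta^{1-\nu}$ balls of radius $\delta$. The series
$\sum_nn^{2m+2-p\varepsilon}$ converges for large $p$, and we conclude as in Theorem~\ref{th10}.
\eop

\begin{remark}\label{r20}
{\em The bound is attained for real pairs of $2\times2$ matrices. By~\cite{JP}, for an open set of pairs
$\{A,B\}$ the optimal frequency for $\{A,tB\}$ varies continuously from $0$ to $1$. So each of these rays meets the set in
Theorem~\ref{th30}.}
\end{remark}

\section{Stability of locking}\label{s-stable}

The open set in Theorem~\ref{th20} comes from a category argument, which gives no information on its measure.
We now identify this set for a large class of systems.

\begin{defi}\label{d20}
A system has a spectral gap if $\rho(\wedge^2\cA)<\rho(\cA)^2$, where $\wedge^2\cA=\{\wedge^2A_e\}$ is the family of
exterior squares.
\end{defi}

This is an open condition, closely related to the rank one property of Morris~\cite{M2}. By~(a),
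$\rho(\wedge^2\cA)$ is the supremum of $|z_1z_2|^{1/|\alpha|}$ over closed paths, where $z_1,z_2$ are the two eigenvalues of
$\Pi_\alpha$ of largest modulus.

\begin{theorem}\label{th40}
If a system with a spectral gap is locked with frequency $\omega$, then so is every system obtained from it by a
sufficiently small perturbation of the operators $A_e$.
\end{theorem}

The difficulty is as follows. An extremal path of the perturbed system looks locally like an extremal path of
the original one, and the latter has bounded discrepancy. But the discrepancy might still accumulate slowly
over very long times. We exclude this by an entropy argument. Two propositions are needed. In both of them $\cB=\{B_e\}$
is a finite family of square matrices, and $B_\alpha$ is its product along a word $\alpha$.

\subsection{Bounded products}

\begin{prop}\label{p20}
If $\rho(\cB)\le1$ and $\rho(\wedge^2\cB)<1$, then there is a norm in which $\|B_e\|\le1$ for all $e$.
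\end{prop}
{\tt Proof.} It is enough to bound all the products, because then $\sup_\alpha\|B_\alpha x\|$, with the empty word
included, is the required norm. For irreducible families the bound follows from~(b). Otherwise write
$$
B_e\ =\ \left(\begin{array}{cc}P_e&E_e\\0&R_e\end{array}\right).
$$
By induction on the dimension, the products $P_\alpha$ and $R_\alpha$ are bounded. The family $\{P_e\otimes R_e\}$ is a
diagonal block of $\wedge^2\cB$, so $\|P_\alpha\|\,\|R_\alpha\|\le C\theta^{|\alpha|}$ for some $\theta<1$.

The off-diagonal block of the product along $e_1\ldots e_k$ has norm at most $C\sum_it_i$, where
$t_i=\|P_{e_{i+1}\ldots e_k}\|\,\|R_{e_1\ldots e_{i-1}}\|$. For $i<l$ the word $e_{i+1}\ldots e_{l-1}$ enters both
the first factor of $t_i$ and the second factor of $t_l$. Hence $t_it_l\le C\theta^{|l-i|}$ for all $i,l$. Choose $l$ with
the largest $t_l$. Then $t_i^2\le C\theta^{|l-i|}$, so $\sum_it_i$ is bounded independently of the word.
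\eop

\subsection{Absence of drift}

The scheme of the next proof, in which pseudo-orbits are stopped by a regular level of a Lyapunov function, goes back
to Conley~\cite{Con}. For its use together with Sard-type theorems, see Fathi, Figalli, and Rifford~\cite{FFR}.

\begin{prop}\label{p30}
Let $\rho(\wedge^2\cB)<1$, let $c(e)$ be integers, and let $r>0$. Suppose that two norms satisfy
$$
\|B_e\|\le1\,,\qquad \|B_e\|'\le\exp(-r\,c(e))\qquad\mbox{for all }e\,.
$$
Then there are $L$ and $K$ such that $c(y_0)+\cdots+c(y_{k-1})\le K$ for every word $y_0\ldots y_{k-1}$ all of whose
subwords $\beta$ of length $L$ satisfy $\|B_\beta\|=1$.
\end{prop}
{\tt Proof.} Call a word $\beta$ {\em tight} if $\|B_\beta\|=1$. Subwords of tight words are tight. Let $X$ be the
compact set of two-sided sequences all of whose subwords are tight, and let $\sigma$ be the shift. If $X$ is empty, there are no
long tight words and the claim is trivial. So we assume that $X$ is nonempty.
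\smallskip

1. {\em A Lyapunov function.} For $x\in X$ define
$$
\psi(x)\ =\ \frac1r\ \lim_{n\to\infty}\ \log\max_{\|v\|\le1}\bigl\|B_{x_{-1}}\cdots B_{x_{-n}}v\bigr\|'\,.
$$
The maximum does not increase with $n$, and it lies between two positive constants since the norms are equivalent.
So $\psi$ is well defined and bounded.

Fix $\theta\in(\rho(\wedge^2\cB),1)$. For a tight word $\beta$ of length $n$, the second singular value of $B_\beta$ is at most
$C\theta^n$. Thus $B_\beta$ maps the unit ball into the $C\theta^n$-neighbourhood of a line spanned by a vector $v_\beta$ with
$\|v_\beta\|=1$. The same is true of the product along any tight word ending with $\beta$, and the largest
$\|\cdot\|$-norm of a vector in this image is one. The largest $\|\cdot\|'$-norm is therefore $\|v_\beta\|'+O(\theta^n)$. Consequently,
\begin{equation}\label{holder}
|\psi(x)-\psi(x')|\ \le\ C\theta^n\qquad\mbox{if }\ x_i=x_i'\ \mbox{ for }-n\le i<0\,.
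\end{equation}
The assumption on the second norm shows that the continuous function
$$
g(x)\ =\ \psi(x)-\psi(\sigma x)-c(x_0)
$$
is nonnegative. Let $Y$ be the compact invariant set of points along whose entire orbits $g$ vanishes. Let
$\tau(x)\in\re/\z$ be the class of $\psi(x)$. Since $c$ takes integer values, $\tau\circ\sigma=\tau$ on $Y$.
\smallskip

2. {\em The set $\tau(Y)$ is not the whole circle.} Suppose it is. Then some probability measure on $Y$ is mapped by
$\tau$ to the Lebesgue measure. Averaging its shifts and passing to a limit, we get an invariant measure with the same
property. Let $H$ denote the Shannon entropy with respect to it, and let $H_n$ be the entropy of a block of $n$ letters.

Split the circle into $\lceil\theta^{-n}\rceil$ equal arcs and let $\kappa$ be the arc containing $\tau(x)$. Then
$H(\kappa)\ge n\log(1/\theta)$. Consider the adjacent blocks $W_1=x_{-n}\ldots x_{-1}$ and $W_2=x_0\ldots x_{n-1}$.
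By~(\ref{holder}), each of them determines $\tau(x)=\tau(\sigma^nx)$ up to $C\theta^n$. Hence $H(\kappa\,|\,W_i)\le C$, and so
$H(W_i\,|\,\kappa)\le H_n-H(\kappa)+C$. It follows that
$$
H_{2n}\ \le\ H(\kappa)+H(W_1\,|\,\kappa)+H(W_2\,|\,\kappa)\ \le\ 2H_n-n\log(1/\theta)+C\,.
$$
This is impossible, because $H_n/n$ has a finite limit.

Thus there is a closed arc $J$ of length $\delta\in(0,1)$ disjoint from $\tau(Y)$. The compact set $\tau^{-1}(J)$ does not meet $Y$.
So there are $M$ and $\eta>0$ such that
\begin{equation}\label{drop}
\sum_{|i|\le M}g(\sigma^ix)\ \ge\ \eta\qquad\mbox{whenever }\ \tau(x)\in J\,.
\end{equation}

3. {\em The arc $J$ cannot be crossed upwards.} Take $\varepsilon>0$ with $2\varepsilon<\eta$ and $(2M+1)\varepsilon<\delta$.
Choose $h>M+1$ so that the bound in~(\ref{holder}) is at most $\varepsilon$ for $n=h-M-1$. By compactness there is $l\ge h$ such that the
central $2h$ letters of each tight word of length $2l$ occur in a sequence from $X$. Set $L=2l$.

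Let $y_0\ldots y_{k-1}$ be as in the statement; we may assume that $k\ge L$. For $l\le n\le k-l$ choose $x^{(n)}\in X$ with
$x^{(n)}_i=y_{n+i}$ for $-h\le i<h$, and put
$$
\Psi_n\ =\ \psi(x^{(n)})+c(y_0)+\cdots+c(y_{n-1})\,.
$$
For $|i|\le M+1$, the values $\psi(x^{(n+i)})$ and $\psi(\sigma^ix^{(n)})$ differ by at most $\varepsilon$. Using $g\ge0$
and~(\ref{drop}), we obtain, whenever the indices are in the admissible range,
\begin{equation}\label{steps}
\Psi_{n+1}\le\Psi_n+\varepsilon\,,\qquad\mbox{and}\qquad
\Psi_{n+M+1}<\Psi_{n-M}\quad\mbox{if }\ \Psi_n\in J\pmod 1\,.
\end{equation}

Let $a\in(\Psi_l+1,\Psi_l+2]$ represent the upper end of $J$. Suppose that $\Psi_n\ge a$ for some $n$, and take the first such $n$.
The first inequality in~(\ref{steps}) gives $n>l+2M+1$ and $\Psi_{n-M-1}\in(a-\delta,a)$. The second one then gives
$\Psi_n<\Psi_{n-2M-1}<a$, a contradiction. Hence $\Psi_{k-l}\le\Psi_l+2$. Since $\psi$ is bounded and only $2l$ letters have
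been left out, the sum of all $c(y_i)$ is bounded above independently of the word.
\eop

\noindent{\tt Proof of Theorem~\ref{th40}.} It suffices to show that for every system close to $\xi$, the vector $\omega$ is a
subgradient at zero of the corresponding function $f$. Indeed, applying this also to the weighted versions of such a system, we see
that $\omega$ is a subgradient at all small $s$, so $f$ is affine near zero.

Suppose that the claim fails for systems $\xi^{(k)}\to\xi$. We normalize them, and $\xi$, to have JSR one. In each
$\xi^{(k)}$ choose an irreducible diagonal block $\cB^{(k)}$ of JSR one, with a Barabanov norm. Passing to a subsequence, we make
the dimensions of these blocks equal. By John's ellipsoid theorem, we can choose bases in which all their norms are uniformly equivalent to the
Euclidean norm. Along a further subsequence the norms converge to a norm $\|\cdot\|$, and $\cB^{(k)}$ converges to a family $\cB$ with
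$\|B_e\|\le1$.

For each word, the characteristic polynomial of the product in $\cB^{(k)}$ divides that of the product in $\xi^{(k)}$.
In the limit, the eigenvalues of $B_\alpha$, with multiplicities, are among those of $\Pi_\alpha$. By the Berger--Wang formula,
$\rho(\wedge^2\cB)\le\rho(\wedge^2\cA)<1$, and the JSR of any weighted version of $\cB$ is at most that of the same weighted
version of $\cA$.

Fix a colour $j$ and a sign, and let $c(e)=\pm qD_j(e)$. These are integers. Since $\xi$ is locked, for small $r>0$ the
family $\{\exp(rc(e))B_e\}$ has JSR at most one. Its exterior square has JSR smaller than one if $r$ is small enough.
Proposition~\ref{p20} now gives the second norm required in Proposition~\ref{p30}. Let $L$ and $K$ be the largest
of the constants obtained there for the $2m$ functions $c$.

There are finitely many words of length $L$. So, for large $k$, each of them that has norm one in $\cB^{(k)}$ has norm one in
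$\cB$. The Barabanov norm of $\cB^{(k)}$ provides an infinite path all of whose subwords have norm one in $\cB^{(k)}$.
By Proposition~\ref{p30}, its prefixes have discrepancy at most $K/q$. The products of $\xi^{(k)}_s$ along this path
show that $\log\rho(\xi^{(k)}_s)\ge(\omega,s)$ for all $s$. Thus $\omega$ is a subgradient at zero for $\xi^{(k)}$,
contrary to the assumption.
\eop

\subsection{Systems with a gap and positive systems}

\begin{cor}\label{c30}
In the open subset of $\cP$ formed by systems with a spectral gap, the stably locked systems form an open set of full
measure. The same holds in the set of systems of entrywise positive matrices.
\end{cor}
{\tt Proof.} The first statement follows from Theorems~\ref{th20} and~\ref{th40}. Positive matrices contract the Hilbert
projective metric, by Birkhoff's theorem. If $\theta<1$ is a common contraction coefficient, the two leading eigenvalues of any closed product
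satisfy $|z_2|\le\theta^{|\alpha|}|z_1|$. So every system of positive matrices has a spectral gap.
\eop

\section{Illustrative examples}\label{s-ex}

The following examples mark the limits of the results.

\begin{ex}\label{ex10}
{\em In Theorem~\ref{th10}, locking cannot be replaced by the existence of an s.m.p. Let $\{P,R\}$ be a pair of
$2\times2$ matrices without an s.m.p.~\cite{BM,HMST}. Take three vertices $0,1,2$ with two-dimensional spaces, and the edges
$$
\begin{array}{lll}
\mbox{colour 1:}\quad & 0\to1\ \mbox{ with }P\,,\quad & 2\to0\ \mbox{ with }I\,,\\[1mm]
\mbox{colour 2:}\quad & 0\to2\ \mbox{ with }R\,,\quad & 1\to0\ \mbox{ with }I\,.
\end{array}
$$
Each return to the vertex $0$ uses both colours once. Hence $\xi_s$ is locked with frequency $(\frac12,\frac12)$ for all $s$. The weights multiply
$P$ and $R$ by the same number, so no $\xi_s$ has an s.m.p.}
\end{ex}

\begin{ex}\label{ex20}
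{\em The spectral gap cannot be dropped from Theorem~\ref{th40}. Let
$$
A_1=\left(\begin{array}{cc}1&0\\0&1\end{array}\right),\qquad
A_2=\left(\begin{array}{cc}0&2\\0&0\end{array}\right).
$$
Then $f(s)=s_1$, so the pair is locked with frequency $(1,0)$. Replace $A_1$ by the rotation through an arbitrarily small angle
$\varphi\ne0$. Now $\rho(A_1^nA_2)=2|\sin n\varphi|>1$ for some $n$, while $\rho(A_1)=1$. By part 2) of Proposition~\ref{p10}, the new
pair is not locked with frequency $(1,0)$.}
\end{ex}

\begin{ex}\label{ex30}
{\em There is no analogue of Theorem~\ref{th10} for the lower spectral radius, which governs stabilizability.
Take ${\rm diag}(2,\frac12)$ and $t\,{\rm diag}(\frac13,3)$. A product in which the second matrix has frequency $\gamma$ has
logarithmic growth rate $|\log2-\gamma\log6|+\gamma\log t$. For all $t\in(\frac16,6)$ this is minimal at the irrational
number $\gamma=\log2/\log6$.}
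\end{ex}

Two questions remain open. The first is whether the stably locked systems have full measure without the gap assumption. The second is
Maesumi's conjecture: whether, for almost every system, the finite set of closed paths in Proposition~\ref{p10} can be reduced to one.

\end{document}
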